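\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The operatorwise Bishop--Phelps--Bollob\'as property]{A short proof that the operatorwise Bishop--Phelps--Bollob\'as property fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, Kadets, Kim, Lee and Mart\'in proved that no pair of real Banach spaces of dimension at least two has the operatorwise Bishop--Phelps--Bollob\'as property. We obtain this by stretching an operator of maximal determinant in one direction. The argument needs no case distinction, gives an absolute constant, and applies to complex spaces as well.
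\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are Banach spaces over the same field $\K$, real or complex. We write $B_X$ for the closed unit ball, $S_X$ for the unit sphere, $X^*$ for the dual, and $\mathcal{L}(X,Y)$ for the bounded operators. For $T\in\mathcal{L}(X,Y)$ put
$$
M(T):=\{x\in S_X\colon \|Tx\|=\|T\|\},
$$
and call $T$ \emph{norm attaining} when $M(T)\neq\emptyset$. By convention, $\dist(x,\emptyset)=\infty$. A closed subspace $Z$ of $X$ is \emph{proximinal} if the quotient map sends $B_X$ onto $B_{X/Z}$. In a reflexive space every closed subspace is proximinal, by weak compactness of the ball.

By the Bishop--Phelps theorem \cite{BP}, norm attaining functionals are dense in $X^*$. Bollob\'as \cite{Bol} showed that a functional and a point where it almost attains its norm can be corrected simultaneously, and Acosta, Aron, Garc\'ia and Maestre \cite{AAGM} began the study of the same question for operators. Dantas \cite{D} considered the variant in which only the point may be corrected.

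\begin{definition}[\cite{D}]
The pair $(X,Y)$ has \emph{property (P2)} if for each $\eps>0$ there is $\eta>0$ such that $\dist(x,M(T))<\eps$ for all norm-one $T\in\mathcal{L}(X,Y)$ and all $x\in S_X$ with $\|Tx\|>1-\eta$.
\end{definition}

Thus (P2) fails exactly when there are norm-one operators $T_n\in\mathcal{L}(X,Y)$ and points $x_n\in S_X$ with
\begin{equation}\label{eq:fail}
\|T_nx_n\|\longrightarrow 1 \qquad\text{and}\qquad \inf_{n\in\N}\dist\bigl(x_n,M(T_n)\bigr)>0.
\end{equation}

Kim and Lee \cite{KL} proved that (P2) for $(X,\K)$ characterizes uniform convexity of $X$. Dantas, Kadets, Kim, Lee and Mart\'in \cite[Theorem~1]{DKKLM} then proved that (P2) fails for all real spaces $X$, $Y$ of dimension at least two. Theirs is the only earlier proof that we know. After passing to dimension two, it treats Euclidean domains by John's theorem, and the other domains by the Day--Nordlander theorems, Nordlander's area formula, and a case analysis of arcs and faces.

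Our aim is to replace all of this planar geometry with one inequality between a determinant and a norm. The passage to dimension two is taken from \cite[Proposition~2]{DKKLM}. Deforming an operator in one direction is also a known device; see \cite{D} and \cite[Proposition~5]{DKKLM}. Maximizing a determinant over a ball of operators is the classical method behind the theorems of John and Lewis (see \cite{GLMP,Lewis}), although none of those theorems is used here. The observation of this note is that, for such a maximizer, the deformation by itself moves the set $M(T)$ a definite distance.

One point of scope needs care. In \cite[Theorem~1]{DKKLM}, the failure of (P2) is rephrased as \eqref{eq:fail} with norm attaining $T_n$ \emph{and} a constant sequence $(x_n)$. This asks for more than the negation of (P2). The argument in \cite{DKKLM} gives it in dimension two, from where it lifts to spaces $X$ with a proximinal subspace of codimension two; for general $X$, the reduction there transfers only the failure of (P2). Theorem~\ref{thm:main} below recovers all of these conclusions. In a supplement, Proposition~\ref{prop:extra}, we show that either additional requirement can be met for every real $X$, and that both can be met if $X$ is not locally uniformly rotund. We do not obtain both at once for a locally uniformly rotund $X$ with no proximinal subspace of codimension two. That case is not covered by the proof in \cite{DKKLM} either, and Remark~\ref{rem:left} explains the obstacle.

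\section{The Result}

We prove the following.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be real or complex Banach spaces of dimension at least two. Then $(X,Y)$ fails property (P2): there are norm-one operators $T_n\in\mathcal{L}(X,Y)$ and points $x_n\in S_X$ such that
$$
\|T_nx_n\|\longrightarrow 1 \qquad\text{and}\qquad \dist\bigl(x_n,M(T_n)\bigr)\geq \tfrac13 \quad (n\in\N).
$$
If $X$ has a proximinal subspace of codimension two, in particular if $X$ is reflexive, then the $T_n$ can be taken norm attaining and the $x_n$ all equal.
\end{theorem}

There are two steps. The first one lifts an example from dimension two. Fix a closed subspace $Z\subset X$ of codimension two, proximinal if possible, and a two-dimensional subspace $F\subset Y$. Let $Q$ be the quotient map from $X$ onto $E:=X/Z$.

\begin{proposition}\label{prop:lift}
The conclusions of Theorem~\ref{thm:main} hold provided that there are $u_0\in S_E$ and norm-one operators $S_n\in\mathcal{L}(E,F)$ with
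\begin{equation}\label{eq:plane}
\|S_nu_0\|\longrightarrow 1 \qquad\text{and}\qquad \dist\bigl(u_0,M(S_n)\bigr)\geq \tfrac25 \quad (n\in\N).
\end{equation}
\end{proposition}

\begin{proof}
The operators $T_n:=S_nQ$ have norm one. Normalizing preimages of $u_0$ whose norms tend to $1$, we find $x_n\in S_X$ with $Qx_n\to u_0$ and $\|Qx_n-u_0\|\leq\frac1{15}$. Then $\|T_nx_n\|\to1$. If $x\in M(T_n)$, then $1=\|S_nQx\|\leq\|Qx\|\leq1$, so $Qx\in M(S_n)$ and
$$
\|x-x_n\|\geq\|Qx-u_0\|-\|Qx_n-u_0\|\geq\tfrac25-\tfrac1{15}=\tfrac13.
$$
If $Z$ is proximinal, every point of $S_E$ has a preimage in $S_X$. Such a preimage of $u_0$ serves as $x_n$ for all $n$, and such a preimage of a point of $M(S_n)\neq\emptyset$ belongs to $M(T_n)$.
\end{proof}

The second step produces the example, and so completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:plane}
For any two-dimensional normed spaces $E$ and $F$ over $\K$, there are $u_0\in S_E$ and norm-one operators $S_n\in\mathcal{L}(E,F)$ satisfying \eqref{eq:plane}.
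\end{proposition}

\begin{proof}
Fix bases of $E$ and $F$, and let $S$ maximize $|\det|$ on the compact unit ball of $\mathcal{L}(E,F)$. Then $\det S\neq0$ and, by homogeneity, $\|S\|=1$ and
\begin{equation}\label{eq:det}
|\det R|\leq\|R\|^2\,|\det S| \qquad \bigl(R\in\mathcal{L}(E,F)\bigr).
\end{equation}
Choose $u_0\in M(S)$, then $g\in S_{E^*}$ with $g(u_0)=0$, and then $v\in S_E$ with $g(v)=1$. For $0<t\leq1$ define
$$
R_tu:=S\bigl(u+t\,g(u)\,v\bigr) \qquad (u\in E).
$$
We have $R_tu_0=Su_0$ and $R_tv=(1+t)Sv$, so $\det R_t=(1+t)\det S$. By \eqref{eq:det}, $\|R_t\|\geq\sqrt{1+t}$. Hence every $u\in M(R_t)$ satisfies
$$
\sqrt{1+t}\leq\|R_tu\|\leq1+t\,|g(u)|=1+t\,|g(u-u_0)|\leq 1+t\,\|u-u_0\|,
$$
and therefore
$$
\|u-u_0\|\geq\frac{\sqrt{1+t}-1}{t}=\frac1{1+\sqrt{1+t}}>\frac25.
$$
Since $\|R_tu_0\|=1$ and $\|R_t\|\leq1+t$, the operators $S_n:=R_{1/n}/\|R_{1/n}\|$ satisfy \eqref{eq:plane}.
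\end{proof}

We close with the supplement announced in the introduction, which plays no role in the proof above. Recall that $X$ is \emph{locally uniformly rotund} (LUR) if $x_0,z_n\in S_X$ and $\|x_0+z_n\|\to2$ imply $z_n\to x_0$. Parts (a) and (b) below are variants of one implication of the Kim--Lee theorem \cite{KL}. Part (c) gives a negative answer, for real spaces, to \cite[Question~3]{DKLM}.

\begin{proposition}\label{prop:extra}
Let $X$ and $Y$ be real Banach spaces of dimension at least two. Then \eqref{eq:fail} can be achieved
\begin{itemize}
\item[(a)] with norm attaining $T_n$ and constant $(x_n)$, if $X$ is not LUR;
\item[(b)] with norm attaining $T_n$, for every $X$;
\item[(c)] with constant $(x_n)$, for every $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $y\in S_Y$. Suppose first that $x_n,z_n\in S_X$ satisfy $\|x_n+z_n\|\to2$ and $\|x_n-z_n\|\geq\eps>0$. Choose positive numbers $t_n\to0$ and functionals $h_n,g_n\in S_{X^*}$ with
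$$
h_n(x_n+z_n)\geq2-t_n^2 \qquad\text{and}\qquad g_n(z_n-x_n)\geq\eps.
$$
Both $h_n(x_n)$ and $h_n(z_n)$ are then at least $1-t_n^2$. The Bishop--Phelps theorem gives norm attaining $f_n\in X^*$ with $\|f_n-h_n-t_ng_n\|\leq t_n^2$. Thus $\|f_n\|\to1$ and $f_n(x_n)\to1$. Discarding finitely many terms, we may assume that $f_n(x_n)>0$ and $3t_n\leq\eps/2$.

Let $x\in M(f_n)$. If $f_n(x)=-\|f_n\|$, then $\|x-x_n\|\geq1$. If $f_n(x)=\|f_n\|$, then
$$
0\leq f_n(x-z_n)\leq h_n(x-z_n)+t_ng_n(x-z_n)+2t_n^2\leq 3t_n^2+t_n\bigl(\|x-x_n\|-\eps\bigr),
$$
so $\|x-x_n\|\geq\eps/2$. Hence the norm attaining operators $T_n:=f_n(\cdot)\,y/\|f_n\|$ satisfy \eqref{eq:fail}.

If $X$ is not LUR, such sequences exist with $(x_n)$ constant, which proves (a). They exist, with $(x_n)$ possibly varying, whenever $X$ is not uniformly convex. A uniformly convex space is reflexive by the Milman--Pettis theorem, so Theorem~\ref{thm:main} covers the rest of (b).

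In (c), Theorem~\ref{thm:main} lets us assume that $X$ is not reflexive. Jim\'enez Sevilla and Moreno \cite{JM} proved that, for such $X$, every non-empty relatively weak$^*$ open subset of $S_{X^*}$ contains a functional which does not attain its norm. Given $x_0\in S_X$, take such a functional $f_n$ in $\{f\in S_{X^*}\colon f(x_0)>1-1/n\}$. Then $T_n:=f_n(\cdot)\,y$ satisfies $\|T_nx_0\|\to1$ and $M(T_n)=\emptyset$.
\end{proof}

\begin{remark}\label{rem:left}
The two requirements have now been met together for every real $X$, except for LUR spaces with no proximinal subspace of codimension two. We do not know whether such spaces exist. Read's space \cite{Read} has no proximinal subspace of codimension two, but it is not LUR \cite[Remark~10]{KLM}.

The remaining case leads to a different problem. Let $X$ be LUR, and let $T_n=f_n(\cdot)\,y_n$ be norm attaining, with $\|f_n\|=\|y_n\|=1$ and $\|T_nx_0\|\to1$ for some $x_0\in S_X$. After changing signs, $f_n(x_0)\to1$. Pick $z_n\in S_X$ with $f_n(z_n)=1$. Then $\|x_0+z_n\|\to2$, so $\dist(x_0,M(T_n))\leq\|x_0-z_n\|\to0$. Operators of rank one therefore cannot meet both requirements. Meeting them for all pairs would thus produce a norm attaining operator of rank two from every LUR space of dimension at least two into the Euclidean plane. This is a case of \cite[Problem~2.1]{KLMW} for which we know of no solution.
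\end{remark}

\begin{thebibliography}{99}

\bibitem{AAGM} M.~D.~Acosta, R.~M.~Aron, D.~Garc\'ia and M.~Maestre, \emph{The Bishop--Phelps--Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{Bol} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{D} S.~Dantas, \emph{Some kind of Bishop--Phelps--Bollob\'as property}, Math. Nachr. \textbf{290} (2017), 774--784.

\bibitem{DKKLM} S.~Dantas, V.~Kadets, S.~K.~Kim, H.~J.~Lee and M.~Mart\'in, \emph{There is no operatorwise version of the Bishop--Phelps--Bollob\'as property}, arXiv:1810.00684.

\bibitem{DKLM} S.~Dantas, S.~K.~Kim, H.~J.~Lee and M.~Mazzitelli, \emph{On some local Bishop--Phelps--Bollob\'as properties}, arXiv:1905.13552.

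\bibitem{GLMP} Y.~Gordon, A.~E.~Litvak, M.~Meyer and A.~Pajor, \emph{John's decomposition in the general case and applications}, J. Differential Geom. \textbf{68} (2004), 99--119.

\bibitem{JM} M.~Jim\'enez Sevilla and J.~P.~Moreno, \emph{A note on norm attaining functionals}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1989--1997.

\bibitem{KLM} V.~Kadets, G.~L\'opez and M.~Mart\'in, \emph{Some geometric properties of Read's space}, arXiv:1704.00791.

\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'in and D.~Werner, \emph{Norm attaining operators of finite rank}, arXiv:1905.08272.

\bibitem{KL} S.~K.~Kim and H.~J.~Lee, \emph{Uniform convexity and the Bishop--Phelps--Bollob\'as property}, Canad. J. Math. \textbf{66} (2014), 373--386.

\bibitem{Lewis} D.~R.~Lewis, \emph{Ellipsoids defined by Banach ideal norms}, Mathematika \textbf{26} (1979), 18--29.

\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

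\end{thebibliography}

\end{document}
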